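\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\newtheorem{notation}[theo]{Notation}

\newcommand\Po{\operatorname{Po}}
\newcommand\cell{\operatorname{cell}}
\newcommand\cf{\operatorname{cf}}
\newcommand\colim{\operatorname{colim}}
\newcommand\Set{\mathbf{Set}}
\newcommand\Gra{\mathbf{Gra}}
\newcommand\ca{\mathcal A}
\newcommand\cc{\mathcal C}
\newcommand\cff{\mathcal F}
\newcommand\ck{\mathcal K}
\newcommand\cl{\mathcal L}
\newcommand\cs{\mathcal S}
\newcommand\cx{\mathcal X}
\newcommand\cy{\mathcal Y}
\newcommand\dn{{\downarrow}}
\newcommand\ddn{{\downdownarrows}}
\newcommand\Ik{(\mathrm I_\kappa)}


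\begin{document}
\title[A fat small object argument without presentability]{On a fat small object argument without presentability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fat small object argument rearranges a cell complex into a good colimit of complexes with fewer than $\kappa$ cells, provided that the cells have $\kappa$-presentable domains. We determine what remains true when the domains are only $\kappa$-small, as in Quillen's argument. The rearrangement exists for all complexes with fewer than $\kappa^{+\omega}$ cells, and this bound is optimal for uncountable $\kappa$. When cellular morphisms are regular monomorphisms, its existence for all complexes is equivalent to a statement about ultrafilters, whose failure is equiconsistent with a measurable cardinal. We also construct, in ZFC, a cofibrantly generated model category which is not Quillen equivalent to a combinatorial one. This answers questions of Raptis and Rosick\'y.
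\end{abstract}

\maketitle

\section{Introduction}
Quillen's small object argument needs the domains of the generating morphisms to be $\kappa$-small, which is a condition on well-ordered chains of cellular morphisms only. This is the hypothesis in the definition of a cofibrantly generated model category (see \cite{Hi}, \cite{Ho}). The fat small object argument of Makkai, Rosick\'y and Vok\v r\'\i nek, built on Lurie's good colimits \cite{L}, assumes that the domains are $\kappa$-presentable. It concludes that every cellular morphism is the composite of a $\kappa$-good $\kappa$-directed diagram, so that each cell depends on fewer than $\kappa$ others \cite[Theorem 4.11]{MRV}. If the codomains are $\kappa$-presentable too, it follows that cofibrant objects are $\kappa$-filtered colimits of $\kappa$-presentable cofibrant ones. One would like to have the fat argument whenever the ordinary one is available.

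The closest earlier work is that of Raptis and Rosick\'y \cite{RR}. They weakened presentability to \emph{strict} smallness, which means that the hom-functor preserves $\kappa$-directed good colimits with cellular links, and they proved that $\omega$-small domains are strictly $\omega$-small. The uncountable case was left open, in the form of three questions. Is every cofibrantly generated weak factorization system strictly cofibrantly generated? Is every cofibrantly generated model category Quillen equivalent to a combinatorial one (equivalently, does it have a small presentation)? If Vop\v enka's principle fails, is there a counterexample to the latter whose cofibrations are strictly cofibrantly generated?

We settle the uncountable case. For $\kappa$-small domains, every cellular morphism is the composite of a $\kappa$-directed good diagram in which each element has rank $<\kappa$ and lies above a set whose cardinality has \emph{cofinality} $<\kappa$. In particular, the full conclusion of \cite[Theorem 4.11]{MRV} holds for all morphisms with fewer than $\kappa^{+\omega}$ cells (Theorem~\ref{main}). It can fail for $\kappa^{+\omega}$ cells (Example~\ref{lattice}). If cellular morphisms are regular monomorphisms, as they are in Hirschhorn's cellular model categories, we remove the bound on the number of cells by means of a principle $\Ik$ about ultrafilters (Theorem~\ref{regular}). This principle holds unless there is an inner model with a measurable cardinal, and it is necessary (Theorem~\ref{equivalence}).

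In general, passing to a larger cardinal does not help. There is, in ZFC, a finite set of morphisms between $\omega_1$-small objects whose cellular objects are not the colimits of any fixed set of objects (Theorem~\ref{graphs}). Hence the first two questions have negative answers, whatever the status of Vop\v enka's principle. The third has a positive answer (Example~\ref{rigid}).

Several ingredients are borrowed. The rearrangement of cells is that of \cite{MRV}. The induction on cardinality goes back to Iwamura's lemma \cite[1.6]{AR} and is used in \cite{RR} for $\kappa=\omega$. The bound on ranks corresponds to the known fact that $\kappa$ stages of attaching cells suffice \cite[Lemma 3.1.9]{BDS}. Filters of supports are familiar from Trnkov\'a's work on set functors \cite{T}, and Example~\ref{lattice} adapts Mi\v s\v cenko's linearly Lindel\"of space \cite{Mi}.

The appendix collects the known set-theoretic results which determine the strength of $\Ik$.

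\section{Small objects and good colimits}
Throughout, $\ck$ is a cocomplete category, $\cx$ is a class of its morphisms and $\kappa$ is an infinite regular cardinal.

\begin{notation}\label{not}
(1) The class $\Po(\cx)$ consists of the isomorphisms and the pushouts of members of $\cx$. Transfinite composites of such morphisms are called \emph{cellular}. They form a class $\cell(\cx)$ closed under pushouts and transfinite composites. A cellular morphism \emph{has at most $\lambda$ cells} if it is the composite of a smooth chain with at most $\lambda$ links, all in $\Po(\cx)$. An object $Z$ is \emph{cellular} if $0\to Z$ is, and \emph{cofibrant} if it is a retract of a cellular object. When $\cx$ is a set, the cellular objects with at most $\lambda$ cells form a set up to isomorphism.

(2) We write $\kappa^{+\omega}$ for the supremum of $\kappa,\kappa^+,\kappa^{++},\dots$, which is the first singular cardinal above $\kappa$. Finite cardinals count as having cofinality $<\kappa$.
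\end{notation}

\begin{defi}[{\cite[10.4.1]{Hi}}]
An object $W$ is \emph{$\kappa$-small} (relative to $\cx$) if $\ck(W,-)$ preserves the colimit of every smooth chain $(A_i)_{i<\mu}$ of cellular morphisms, for every regular cardinal $\mu\geq\kappa$.
\end{defi}

We use the terminology of \cite[Section 4]{MRV}. A poset $P$ is \emph{good} if it is well-founded with a least element $\bot$. Put $\dn x=\{y\mid y\leq x\}$ and $\ddn x=\{y\mid y<x\}$. An element $x\neq\bot$ is \emph{isolated} if $\ddn x$ has a greatest element $x^-$, and \emph{limit} otherwise. A diagram $D\colon P\to\ck$ on a good poset is \emph{good} if $Dx$ is the colimit of $D$ over $\ddn x$ for each limit $x$. Its \emph{links} are the morphisms $Dx^-\to Dx$, and its \emph{composite} is $D\bot\to\colim D$. It is \emph{$\kappa$-good} if $|\dn x|<\kappa$ for all $x$.

A good diagram with links in $\Po(\cx)$ will be called an \emph{$\cx$-diagram}. Initial segments $Q\subseteq P$ are always non-empty, and $D[Q]$ denotes the colimit of $D$ over $Q$. Thus $D[\dn x]=Dx$.

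\begin{rem}\label{facts}
Let $D\colon P\to\ck$ be a good diagram.

(1) Let $(Q_j)_{j\in J}$ be a monotone family of initial segments, indexed by a poset and with union $Q$. If $\{j\mid x\in Q_j\}$ is connected for each $x\in Q$, then $D[Q]=\colim_jD[Q_j]$, because a cocone on $Q$ is the same as a compatible family of cocones on the $Q_j$. This covers directed unions. It also shows that $D[Q\cup R]$ is the pushout of $D[Q]\leftarrow D[Q\cap R]\to D[R]$.

(2) For initial segments $Q\subseteq R$, the morphism $D[Q]\to D[R]$ is a transfinite composite of pushouts of links, one for each isolated element of $R\smallsetminus Q$ (see \cite[4.5, 4.8 and 4.9]{MRV}). So it is cellular if the links are.

(3) If an initial segment $Q$ has no greatest element, we can adjoin to $P$ a new maximal element $p$ with $\ddn p=Q$ and put $Dp=D[Q]$. Then $p$ is limit, and neither the links nor the colimit of $D$ change.
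\end{rem}

\section{Almost good colimits}
The \emph{rank} of an element of a good poset is $\rho(x)=\sup\{\rho(y)+1\mid y<x\}$.

\begin{defi}
A good poset $Q$ is \emph{$\kappa$-bounded} if the ranks of its elements are bounded below $\kappa$ and $\cf|Q|<\kappa$. A good poset, or a good diagram on it, is \emph{almost $\kappa$-good} if $\dn x$ is $\kappa$-bounded for every $x$.
\end{defi}

Good posets of cardinality $<\kappa$ are $\kappa$-bounded. Conversely, a $\kappa$-bounded poset of cardinality $<\kappa^{+\omega}$ has cardinality $<\kappa$, since all the cardinals $\kappa,\kappa^+,\dots$ are regular.

\begin{lemma}\label{unions}
A union of fewer than $\kappa$ many $\kappa$-bounded initial segments is $\kappa$-bounded. Adjoining a greatest element preserves $\kappa$-boundedness.
\end{lemma}
\begin{proof}
The ranks in the union are bounded because $\kappa$ is regular. Suppose that there are $\nu<\kappa$ segments, of cardinalities $\lambda_j$, and that their union has cardinality $\lambda\geq\kappa$. From $\lambda\leq\nu\cdot\sup_j\lambda_j$ we get $\lambda=\sup_j\lambda_j$. So either $\lambda$ is one of the $\lambda_j$ or $\cf\lambda\leq\nu$. The second claim is clear.
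\end{proof}

\begin{propo}\label{support}
Let $W$ be $\kappa$-small and let $D\colon P\to\ck$ be an almost $\kappa$-good $\cx$-diagram.
\begin{enumerate}
\item Every $u\colon W\to\colim D$ factors through $D[Q]$ for a $\kappa$-bounded initial segment $Q$.
\item If $R$ is a $\kappa$-bounded initial segment and $v,w\colon W\to D[R]$ become equal in $\colim D$, then they become equal in $D[Q]$ for a $\kappa$-bounded initial segment $Q\supseteq R$.
\end{enumerate}
\end{propo}
\begin{proof}
By Remark~\ref{facts}, $D[-]$ turns a continuous increasing chain of initial segments into a smooth chain of cellular morphisms.

(1) The segments $P_i=\{x\mid\rho(x)<1+i\}$, $i<\kappa$, form such a chain with union $P$. So $u$ factors through some $D[P_i]$. Among the initial segments $Q$ with ranks bounded below $\kappa$ such that $u$ factors through $D[Q]$, choose one of least cardinality $\lambda$. Fix a factorization $u'\colon W\to D[Q]$.

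Assume that $\mu=\cf\lambda\geq\kappa$. For $x\in Q$ we have $|\dn x|\leq\lambda$ and $\cf|\dn x|<\kappa$, hence $|\dn x|<\lambda$. Enumerate $Q$ as $\{x_\beta\mid\beta<\lambda\}$, choose a continuous increasing sequence of ordinals $(\alpha_i)_{i<\mu}$ cofinal in $\lambda$, and put
\[
Q_i=\{\bot\}\cup\bigcup\{\dn x_\beta\mid\beta<\alpha_i\text{ and }|\dn x_\beta|<\alpha_i\}.
\]
This is a continuous increasing chain of initial segments with union $Q$, and $|Q_i|\leq|\alpha_i|^2+1<\lambda$. As $W$ is $\kappa$-small, $u'$ factors through some $D[Q_i]$. This contradicts the choice of $\lambda$.

(2) The chain $R\cup P_i$ shows that $v$ and $w$ become equal over some $Q\supseteq R$ with ranks bounded below $\kappa$. Choose such a $Q$ of least cardinality $\lambda$. If $\cf\lambda\geq\kappa$, then $|R|<\lambda$, and the chain $R\cup Q_i$ gives a contradiction as before.
\end{proof}

In the next two lemmas, $\cs$ is either the class of $\kappa$-bounded posets or the class of good posets of cardinality $<\kappa$. A good diagram is \emph{$\cs$-good} if every $\dn x$ lies in $\cs$. The proofs follow \cite[4.10 and 4.11]{MRV}, except that directedness is postponed to the end. This lets us count the elements that are added.

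\begin{lemma}\label{rearrange}
Assume that, for each $\cs$-good $\cx$-diagram $E$, every morphism from a domain of $\cx$ to $\colim E$ factors through $E[Q]$ for an initial segment $Q\in\cs$. Let $D\colon P\to\ck$ be an $\cs$-good $\cx$-diagram and $f\colon\colim D\to B$ a cellular morphism with at most $\lambda$ cells. Then $D$ extends to an $\cs$-good $\cx$-diagram $D'\colon P'\to\ck$ such that $P$ is an initial segment of $P'$, $|P'\smallsetminus P|\leq2\lambda$, and $\colim D\to\colim D'$ is $f$.
\end{lemma}
\begin{proof}
Write $f$ as the composite of a smooth chain $(A_\alpha)$ with links in $\Po(\cx)$. We construct successive extensions $D_\alpha$ of $D_0=D$ with colimits $A_\alpha$. At limit ordinals we take unions and use \ref{facts}(1). An invertible link needs no change.

Let $A_\alpha\to A_{\alpha+1}$ be the pushout of $g\colon X\to Y$ in $\cx$ along $u\colon X\to A_\alpha$. Factor $u$ through $u'\colon X\to D_\alpha[Q]$ with $Q\in\cs$. Let $p$ be the greatest element of $Q$ if there is one, and otherwise adjoin $p$ as in \ref{facts}(3). Then adjoin a maximal element $p'$ with $\ddn p'=\dn p$, and let the link at $p'$ be the pushout of $g$ along $u'$. The result $D_{\alpha+1}$ is an $\cs$-good $\cx$-diagram. By \ref{facts}(1), its colimit is the pushout of the new link along $D_\alpha[Q]\to A_\alpha$, which is $A_{\alpha+1}$.
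\end{proof}

\begin{lemma}\label{direct}
Every $\cs$-good $\cx$-diagram extends to a $\kappa$-directed $\cs$-good $\cx$-diagram with the same composite.
\end{lemma}
\begin{proof}
Apply \ref{facts}(3) simultaneously to all initial segments in $\cs$ without a greatest element. Repeat this $\kappa$ times, taking unions at limit stages. Only limit elements are added, so the composite is unchanged. A set of fewer than $\kappa$ elements is present at some stage below $\kappa$. It generates an initial segment in $\cs$ (see Lemma~\ref{unions}), and so it has an upper bound at the next stage.
\end{proof}

\begin{theo}\label{main}
Let $\ck$ be a cocomplete category and $\cx$ a class of morphisms with $\kappa$-small domains.
\begin{enumerate}
\item The cellular morphisms are exactly the composites of almost $\kappa$-good $\kappa$-directed $\cx$-diagrams.
\item Every cellular morphism with fewer than $\kappa^{+\omega}$ cells is the composite of a $\kappa$-good $\kappa$-directed $\cx$-diagram.
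\end{enumerate}
\end{theo}
\begin{proof}
Composites of $\cx$-diagrams are cellular by \ref{facts}(2). Conversely, let $f$ be cellular. By Proposition~\ref{support}(1), Lemma~\ref{rearrange} applies to the class of $\kappa$-bounded posets. Starting from $P=\{\bot\}$, it expresses $f$ as the composite of an almost $\kappa$-good $\cx$-diagram $D'\colon P'\to\ck$. Lemma~\ref{direct} now gives (1).

If $f$ has fewer than $\kappa^{+\omega}$ cells, then $|P'|<\kappa^{+\omega}$, and so $D'$ is $\kappa$-good. Lemma~\ref{direct}, applied to the posets of cardinality $<\kappa$, gives (2).
\end{proof}

\begin{rem}
For $\kappa=\omega$, almost $\kappa$-good is the same as $\kappa$-good, and (1) is the result of \cite[2.1.5 and 2.2.5]{RR}. For $\kappa$-presentable domains, the assumption of Lemma~\ref{rearrange} holds for the posets of cardinality $<\kappa$ by \ref{facts}(1), and the two lemmas give \cite[Theorem 4.11]{MRV}.
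\end{rem}

\section{Regular monomorphisms}
The induction in Proposition~\ref{support} stops at singular cardinals of cofinality $<\kappa$. When subcomplexes have well-behaved intersections, we can identify the obstruction there with an ultrafilter.

\begin{defi}
For a regular cardinal $\mu$, an ultrafilter $U$ on a set $S$ is \emph{$\mu$-indecomposable} if every function $S\to\mu$ is bounded on some member of $U$. We denote by $\Ik$ the following statement: every ultrafilter which is $\mu$-indecomposable for all regular $\mu\geq\kappa$ has a member of cardinality $<\kappa$.
\end{defi}

The next lemma is standard (compare \cite[Section 12.2]{Hi}).

\begin{lemma}\label{pullback}
If all cellular morphisms are regular monomorphisms, then the pushout square of two cellular morphisms $i\colon A\to B$ and $j\colon A\to C$ is a pullback.
\end{lemma}
\begin{proof}
Let $b\colon W\to B$ and $c\colon W\to C$ agree in $B\sqcup_AC$. Let $k_1,k_2\colon B\to B\sqcup_AB$ be the cokernel pair of $i$. The morphism
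\[
m\colon B\sqcup_AB\to(B\sqcup_AB)\sqcup_AC
\]
is a pushout of $j$, hence a monomorphism. The two morphisms $k_s\sqcup_AC$ agree on $C$, so $mk_1b=mk_2b$. Since $i$ is the equalizer of $k_1$ and $k_2$, we get $b=ia$ for a unique $a$. Finally $ja=c$, because $C\to B\sqcup_AC$ is a monomorphism.
\end{proof}

\begin{propo}\label{ultra}
Assume $\Ik$, and let all cellular morphisms be regular monomorphisms. If $W$ is $\kappa$-small and $D\colon P\to\ck$ is a $\kappa$-good $\cx$-diagram, then every $u\colon W\to\colim D$ factors through $D[Q]$ for an initial segment $Q$ with $|Q|<\kappa$.
\end{propo}
\begin{proof}
Let $\cff$ be the set of initial segments $Q$ such that $u$ factors through $D[Q]$. It contains $P$. If $Q,R\in\cff$, the two factorizations agree in $D[Q\cup R]$, since $D[Q\cup R]\to\colim D$ is a monomorphism. So $Q\cap R\in\cff$ by \ref{facts}(1) and Lemma~\ref{pullback}.

Suppose that all members of $\cff$ have cardinality $\geq\kappa$. Then the sets $Q\smallsetminus S$, with $Q\in\cff$ and $|S|<\kappa$, are non-empty and closed under finite intersections. Let $U$ be an ultrafilter on $P$ containing them. It includes $\cff$ and has no member of cardinality $<\kappa$.

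Let $\mu\geq\kappa$ be regular and $h\colon P\to\mu$ a function. As $P$ is $\kappa$-good, $h^*(x)=\sup_{y\leq x}h(y)$ is below $\mu$. The function $h^*$ is monotone, so the sets
\[
Q_i=\{\bot\}\cup\{x\mid h^*(x)<i\},\qquad i<\mu,
\]
form a continuous increasing chain of initial segments with union $P$. Since $W$ is $\kappa$-small, some $Q_i$ lies in $\cff$, hence in $U$, and $h$ is bounded on it. Thus $U$ is $\mu$-indecomposable for all regular $\mu\geq\kappa$, contrary to $\Ik$.
\end{proof}

\begin{theo}\label{regular}
Assume $\Ik$. Let $\ck$ be a cocomplete category and $\cx$ a class of morphisms with $\kappa$-small domains, such that all cellular morphisms are regular monomorphisms. Then the cellular morphisms are exactly the composites of $\kappa$-good $\kappa$-directed $\cx$-diagrams.
\end{theo}
\begin{proof}
By Proposition~\ref{ultra}, Lemmas~\ref{rearrange} and~\ref{direct} apply to the posets of cardinality $<\kappa$.
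\end{proof}

\begin{coro}\label{strict}
Under the same assumptions, every $\kappa$-small object $W$ is strictly $\kappa$-small: $\ck(W,-)$ preserves the colimit of every $\kappa$-directed good diagram $D\colon P\to\ck$ with cellular links.
\end{coro}
\begin{proof}
By recursion on $x\in P$ we construct compatible $\kappa$-good $\cx$-diagrams on posets $P_x$, with colimits $Dx$, such that $P_y$ is an initial segment of $P_x$ for $y\leq x$. Put $P_\bot=\{\bot\}$. For isolated $x$, apply Lemma~\ref{rearrange} to the diagram on $P_{x^-}$ and the link $Dx^-\to Dx$, using new elements. For limit $x$, put $P_x=\bigcup_{y<x}P_y$. An element introduced at $z$ lies in $P_y$ exactly when $z\leq y$. So \ref{facts}(1) shows that the colimit over $P_x$ is $Dx$ at limit $x$, and that the colimit over $P'=\bigcup_xP_x$ is $\colim D$.

By Proposition~\ref{ultra}, a morphism $W\to\colim D$ factors through the colimit over an initial segment of $P'$ of cardinality $<\kappa$. This segment lies in some $P_x$ because $P$ is $\kappa$-directed. The resulting factorization through $Dx$ is unique, since $Dx\to\colim D$ is a monomorphism.
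\end{proof}

\section{Counterexamples}
Our examples turn a set-valued functor into a hom-functor.

\begin{notation}\label{glue}
Let $\cc$ be a complete and cocomplete category and $F\colon\cc\to\Set$ a functor with $F0=\emptyset$. An object of the category $\ck_F$ is a triple $(C,R,T)$, consisting of an object $C$ of $\cc$ and two sets, together with functions
\[
FC\longrightarrow R\longleftarrow T.
\]
Morphisms are triples of morphisms commuting with these functions. Limits in $\ck_F$ are computed componentwise. The colimit of a diagram $(C_j,R_j,T_j)$ is $(C,R,T)$, where $C=\colim C_j$, $T=\colim T_j$, and $R$ is the pushout
\begin{equation}\label{colimit}
R=FC\sqcup_{\colim FC_j}\colim R_j.
\end{equation}
In particular, the colimit is componentwise if $F$ preserves $\colim C_j$.

The first projection $\ck_F\to\cc$ preserves colimits and has the left adjoint $LC=(C,FC,\emptyset)$. The objects $A=(0,1,\emptyset)$ and $B=(0,1,1)$ represent the components $R$ and $T$, respectively. Thus $B$ is finitely presentable, and $\ck_F(A,-)$ preserves a colimit whenever $F$ preserves its first component. A pushout of the unique morphism $t\colon A\to B$ adds to $T$ one element, lying over a prescribed element of $R$.

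For a set $\cy$ of objects of $\cc$, we put $\cx_\cy=\{0\to LY\mid Y\in\cy\}\cup\{t\}$. Its domains are $0$ and $A$.
\end{notation}

\begin{lemma}\label{shape}
Let $\cx=\cx_\cy$.
\begin{enumerate}
\item A cellular morphism with at most $\nu$ cells has the form
\[
(C,R,T)\to\big(C\sqcup N,\ R\sqcup_{FC}F(C\sqcup N),\ T\sqcup M\big),
\]
where $N$ is a coproduct of at most $\nu$ objects from $\cy$.
\item Let $C$ be a coproduct of $\lambda$ objects from $\cy$, and let $r\in FC$. Then $Z_r=(C,FC,\{r\})$ is cellular with at most $\lambda+1$ cells. If $Z_r$ is a colimit of cellular objects with fewer than $\theta$ cells each, then $r$ is in the image of $FN\to FC$ for some morphism $N\to C$ from a coproduct of fewer than $\theta$ objects of $\cy$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Use transfinite induction and \eqref{colimit}. A pushout of $0\to LY$ adds the summand $Y$ to $N$, a pushout of $t$ adds an element to $M$, and the displayed form is preserved by colimits of chains.

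(2) The object $LC$ is a coproduct of $\lambda$ objects $LY$, and $Z_r$ is obtained from it by a pushout of $t$. Third components of colimits are computed in $\Set$. So the element $r$ of the third component of $Z_r$ comes from one of the objects in the diagram. By (1) this object has the form $(N,FN,M)$, and the image in $FN$ of the chosen element of $M$ is mapped to $r$.
\end{proof}

\begin{exam}\label{lattice}
Let $\lambda$ be a cardinal with $\omega\leq\cf\lambda<\kappa<\lambda$. Choose increasing regular cardinals $\lambda_i$, $i<\cf\lambda$, with supremum $\lambda$, and let $\cc$ be the complete lattice $\prod_i(\lambda_i+1)$. Call $c\in\cc$ \emph{large} if $c_i=\lambda_i$ for all sufficiently large $i$. Put $Fc=1$ for large $c$, and $Fc=\emptyset$ otherwise.

The functor $F$ preserves joins of chains $(c^\alpha)_{\alpha<\mu}$ for regular $\mu\geq\kappa$. Indeed, suppose that the join is large. For all sufficiently large $i$ we have $\lambda_i\neq\mu$ and $\sup_\alpha c^\alpha_i=\lambda_i$. This supremum is attained, since otherwise $\lambda_i$ would have cofinality $\mu$. As $\cf\lambda<\mu$, one $\alpha$ serves for all these $i$, and $c^\alpha$ is large.

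Let $\cy$ consist of the elements whose only non-zero coordinate is a successor ordinal. They are finitely presentable in $\cc$, so all domains and codomains of $\cx_\cy$ are $\kappa$-small. There are $\lambda$ of them and their join is large. A join of $\nu<\lambda$ of them is not large, because its $i$-th coordinate is below $\lambda_i$ whenever $\lambda_i>\nu$.

By Lemma~\ref{shape}(2), there is a cellular object $Z$ with $\lambda$ cells which is not a colimit of cellular objects with fewer than $\lambda$ cells. By \ref{facts}(2), every $\cx_\cy$-diagram with composite $0\to Z$ has an element $x$ with $|\dn x|\geq\lambda$. Taking $\lambda=\kappa^{+\omega}$, we see that the bound in Theorem~\ref{main}(2) is optimal for every uncountable $\kappa$. Moreover, Lemma~\ref{shape}(1) shows that all cellular morphisms here are monomorphisms. So regularity cannot be dropped from Theorem~\ref{regular}.
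\end{exam}

\begin{theo}\label{equivalence}
For a regular cardinal $\kappa$, the following are equivalent.
\begin{enumerate}
\item The principle $\Ik$ holds.
\item Whenever $\cx$ is a class of morphisms with $\kappa$-small domains in a cocomplete category and all cellular morphisms are regular monomorphisms, every cellular morphism is the composite of a $\kappa$-good $\cx$-diagram.
\end{enumerate}
\end{theo}
\begin{proof}
Theorem~\ref{regular} gives (1)$\Rightarrow$(2). For the converse, let $\cc=\Set$ and $\cy=\{1\}$. Let $FS$ be the set of ultrafilters on $S$ which are $\mu$-indecomposable for all regular $\mu\geq\kappa$. Direct images make $F$ a functor preserving finite coproducts, and hence injections.

By Lemma~\ref{shape}(1), a cellular morphism in $\ck_F$ has the form
\[
(S,R,T)\to(S\sqcup N,\ R\sqcup FN,\ T\sqcup M).
\]
It is the equalizer of the two evident morphisms from its codomain to $(S\sqcup N\sqcup N,\ R\sqcup FN\sqcup FN,\ T\sqcup M\sqcup M)$, so it is a regular monomorphism.

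Let $S$ be the union of an increasing chain $(S_i)_{i<\mu}$ with $\mu\geq\kappa$ regular. An ultrafilter $U\in FS$ contains some $S_i$, because the function $s\mapsto\min\{i\mid s\in S_i\}$ is bounded on a member of $U$. Thus $F$ preserves this union. Consequently $A$ is $\kappa$-small, and (2) applies to $\cx_\cy$.

Now take any set $S$ and any $U\in FS$. By (2), the cellular object $Z_U=(S,FS,\{U\})$ is a colimit of cellular objects with fewer than $\kappa$ cells. By Lemma~\ref{shape}(2), $U$ is the direct image of an ultrafilter along some $N\to S$ with $|N|<\kappa$. The image of $N$ is then a member of $U$ of cardinality $<\kappa$.
\end{proof}

In Example~\ref{lattice} the fat argument works again once $\kappa$ is replaced by a large enough cardinal. To defeat all cardinals at once, we use graphs.

Let $\Gra$ be the category of sets with a binary relation. The chromatic number $\chi(G)$ of a graph without loops is the least number of colours in a colouring of the vertices which separates the ends of every edge. Let $\Lambda$ be the proper class of uncountable strong limit cardinals of cofinality $\omega$. If $G$ has no loop, put
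\[
FG=\{\lambda\in\Lambda\mid\text{there is }H\to G\text{ with }|H|=\chi(H)=\lambda\},
\]
where $|H|$ is the number of vertices. Every $\lambda\in FG$ satisfies $\lambda\leq\chi(G)\leq|G|$, so $FG$ is a set. If $G$ has a loop, put $FG=1$. A morphism $G\to G'$ induces the inclusion $FG\subseteq FG'$ if $G'$ has no loop, and the constant function otherwise. This defines a functor $F\colon\Gra\to\Set$ with $F0=\emptyset$.

\begin{lemma}\label{chromatic}
The functor $F$ preserves the colimit of every chain $(G_\alpha)_{\alpha<\mu}$ indexed by an uncountable regular cardinal $\mu$.
\end{lemma}
\begin{proof}
Let $G$ be the colimit. If $G$ has a loop, then so does $G_\alpha$ for all large $\alpha$, and the claim is clear. Otherwise the sets $FG_\alpha$ form an increasing chain of subsets of $FG$, and we have to show that they cover it.

Let $h\colon H\to G$ witness $\lambda\in FG$. For each vertex $v$ of $H$, choose $\alpha(v)<\mu$ and a vertex $v'$ of $G_{\alpha(v)}$ over $h(v)$. Let $H_\alpha\subseteq H$ consist of the vertices $v$ with $\alpha(v)\leq\alpha$, and of those edges $(v,w)$ between them for which the images of $v'$ and $w'$ form an edge of $G_\alpha$. The subgraphs $H_\alpha$ increase, their union is $H$, and there are morphisms $H_\alpha\to G_\alpha$. It suffices to find $\alpha$ with $\chi(H_\alpha)=\lambda$.

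As $\lambda$ is singular, $\mu\neq\lambda$. If $\mu>\lambda$, then $H=H_\alpha$ for some $\alpha$. Let $\mu<\lambda$, and suppose that $\chi(H_\alpha)<\lambda$ for all $\alpha$. These cardinals form a non-decreasing sequence of uncountable regular length, while $\cf\lambda=\omega$. So they are bounded by some infinite $\nu<\lambda$. Choose colourings $c_\alpha$ of $H_\alpha$ with $\nu$ colours, and extend them arbitrarily to all vertices of $H$. Every edge of $H$ lies in some $H_\alpha$, so $v\mapsto(c_\alpha(v))_{\alpha<\mu}$ is a colouring of $H$. It uses at most $\nu^\mu\leq2^{\nu\cdot\mu}<\lambda$ colours, a contradiction.
\end{proof}

\begin{theo}\label{graphs}
There are a complete and cocomplete category $\ck$ and a finite set $\cx$ of morphisms between $\omega_1$-small objects with the following properties.
\begin{enumerate}
\item Only isomorphisms have the right lifting property with respect to $\cx$, and every morphism of $\ck$ is cellular.
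\item For every set $\ca$ of objects, some object of $\ck$ is not the colimit of any diagram with objects in $\ca$.
\end{enumerate}
In particular, there is no set $\cx'$ of morphisms and no cardinal $\theta$ such that every morphism of $\ck$ is the composite of a $\theta$-good $\cx'$-diagram.
\end{theo}
\begin{proof}
Take $\ck=\ck_F$ for the functor just defined. Let $V$ be a single vertex and $E$ a single edge between two vertices. Let $\cx$ consist of the morphisms $0\to W$ and the codiagonals $W\sqcup W\to W$, for $W\in\{LV,LE,A,B\}$. These four objects represent the vertices of $G$, the edges of $G$, and the sets $R$ and $T$ of an object $(G,R,T)$. By Lemma~\ref{chromatic} and \eqref{colimit}, their hom-functors preserve colimits of all chains of uncountable cofinality. The same then holds for $0$ and $W\sqcup W$.

(1) A morphism with the right lifting property with respect to $\cx$ is bijective on the four sets, so it is invertible. Hence the ordinary small object argument shows that every morphism is cellular.

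(2) Choose $\lambda\in\Lambda$ larger than the number of vertices of every object in $\ca$. Let $G$ be the complete graph without loops on $\lambda$ vertices. Then $\lambda\in FG$, and we put $Z=(G,FG,\{\lambda\})$. Suppose that $Z$ is a colimit of objects $(G_j,R_j,T_j)$ from $\ca$. The element of the third component of $Z$ comes from some $T_j$. Therefore $\lambda$ is in the image of $\colim R_j\to FG$.

On the other hand, each $G_j$ maps to $G$ and so has no loop. As $|G_j|<\lambda$, the element $\lambda\in FG$ is not in the image of $\colim FG_j$. In the pushout \eqref{colimit} it is therefore identified with no element of $\colim R_j$. This is a contradiction.

The last claim follows from (2). By \ref{facts}(2) and \ref{not}(1), the objects occurring in $\theta$-good $\cx'$-diagrams $D$ with $D\bot=0$ form a set up to isomorphism.
\end{proof}

\section{Applications}
We first extend \cite[Corollary 5.1]{MRV} from presentable to small objects.

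\begin{coro}\label{cofibrant}
Let the domains and codomains of $\cx$ be $\kappa$-small, and let $Z$ be a retract of a cellular object $B$. Assume that $B$ has fewer than $\kappa^{+\omega}$ cells, or that $\Ik$ holds and all cellular morphisms are regular monomorphisms. Then $Z$ is a $\kappa$-filtered colimit of cellular objects with fewer than $\kappa$ cells.
\end{coro}
\begin{proof}
The proofs of Theorems~\ref{main} and~\ref{regular} express $0\to B$ as the composite of a $\kappa$-good $\cx$-diagram $D\colon P\to\ck$, with $|P|<\kappa^{+\omega}$ in the first case. So $B$ is the $\kappa$-directed colimit of the objects $D[Q]$ with $|Q|<\kappa$, and these are cellular with fewer than $\kappa$ cells.

For $\kappa$-small $W$, the functor $\ck(W,-)$ preserves this colimit. In the first case this is Proposition~\ref{support}. In the second it is Proposition~\ref{ultra}, because the $D[Q]\to B$ are monomorphisms. The objects whose hom-functors preserve the colimit are closed under colimits of size $<\kappa$. By well-founded induction they include every $Dx$, and hence every $D[Q]$ with $|Q|<\kappa$.

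We finish as in \cite[2.3.11]{MP}. Let $\ca$ be the full subcategory on these $D[Q]$, and $N\colon\ck\to\Set^{\ca^{\mathrm{op}}}$ the restricted Yoneda functor. We have shown that $NB=\colim ND[Q]$. So $NB$ is a $\kappa$-flat presheaf, and the counit of the adjunction between $N$ and its left adjoint is invertible at $B$. Both properties pass to the retract $Z$. They say that $\ca/Z$ is $\kappa$-filtered and that $Z$ is the colimit of the projection $\ca/Z\to\ck$.
\end{proof}

Example~\ref{lattice} shows that the bound is again optimal for uncountable $\kappa$.

A weak factorization system is \emph{strictly cofibrantly generated} if it is generated by a set whose domains are strictly $\theta$-small for some $\theta$ \cite[2.2.3]{RR}. Every complete and cocomplete category $\ck$ has the \emph{trivial} model structure, in which the weak equivalences are the isomorphisms and every morphism is both a fibration and a cofibration. Its underlying $\infty$-category is $\ck$ itself. Quillen equivalences induce equivalences of underlying $\infty$-categories \cite{DK}, \cite{MG}, and the underlying $\infty$-category of a combinatorial model category is presentable \cite[1.3.4.22]{HA}. So if a zigzag of Quillen equivalences joins the trivial model structure on $\ck$ to a combinatorial model category, then $\ck$ is locally presentable.

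\begin{coro}\label{model}
In ZFC, there is a cofibrantly generated model category whose cofibrations are not strictly cofibrantly generated, and which is not joined to any combinatorial model category by a zigzag of Quillen equivalences. In particular, it has no small presentation.
\end{coro}
\begin{proof}
Take the trivial model structure on the category $\ck$ of Theorem~\ref{graphs}. It is cofibrantly generated by $\cx$ and by the empty set of trivial cofibrations.

Suppose that its cofibrations are generated by a set $\cx'$ with strictly $\theta$-small domains. By \cite[2.1.5]{RR}, every morphism is then the composite of a $\theta$-good $\cx'$-diagram followed by a trivial fibration, that is, by an isomorphism. Theorem~\ref{graphs} excludes this. Finally, $\ck$ is not locally presentable, by part (2) of that theorem.
\end{proof}

\begin{rem}
(1) It was claimed in \cite{Ra} that, under Vop\v enka's principle, every cofibrantly generated model category is Quillen equivalent to a combinatorial one. A mistake in the proof was pointed out in \cite{RR}. Corollary~\ref{model} gives a counterexample to the conclusion in every model of set theory.

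(2) For weak factorization systems whose left class consists of regular monomorphisms, the first question of the introduction depends on set theory. If there is no inner model with a measurable cardinal, cofibrant generation implies strict cofibrant generation, by Corollary~\ref{strict} and Proposition~\ref{status}(2).

Suppose instead that there is a proper class of measurable cardinals, and take the example from the proof of Theorem~\ref{equivalence} with $\kappa=\omega_1$. Its left class consists of regular monomorphisms, since the cellular morphisms are effective monomorphisms and these are closed under retracts. The proof of Proposition~\ref{status}(3) gives, for each $\theta$, an ultrafilter $U\in FS$ with no member of cardinality $<\theta$. So $U$ is not in the image of $FN\to FS$ for any $N\to S$ with $|N|<\theta$. The argument for Theorem~\ref{graphs}(2) then shows that no set $\ca$ has all the objects $Z_U$ as colimits. If the system were strictly cofibrantly generated, each $Z_U$ would, by \cite[2.1.5]{RR}, be a retract of a colimit of objects from a fixed set. The same argument excludes this as well. Indeed, in such a colimit $(C,R,T)$, the image of $T$ in $R$ consists of elements coming from the objects $(C_j,R_j,T_j)$ of the diagram. The section $S\to C$ is injective, so it sends $U$ to an ultrafilter with no member of cardinality $<\theta$. For large $\theta$ this ultrafilter comes from no $FC_j$, and by \eqref{colimit} from no $R_j$.
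\end{rem}

The last example answers the third question. Like the example in \cite{R}, it starts from a rigid class of graphs.

\begin{exam}\label{rigid}
Assume that Vop\v enka's principle fails. Then there is a proper class $\cl$ of graphs with no morphisms other than identities \cite[Chapter 6]{AR}. Put $\varphi G=1$ if some member of $\cl$ maps to $G$, and $\varphi G=0$ otherwise. Let $\ck$ be the full subcategory of $\Gra\times\{0<1\}$ on the pairs $(G,\varepsilon)$ with $\varepsilon\geq\varphi G$. It is reflective, hence complete and cocomplete. The projection to $\Gra$ preserves colimits and has the left adjoint $LG=(G,\varphi G)$.

With $V$ and $E$ as before and $A=(\emptyset,1)$, consider the morphisms
\[
0\to LV,\qquad L(V\sqcup V)\to LV,\qquad L(V\sqcup V)\to LE,\qquad 0\to A.
\]
A morphism with the right lifting property with respect to them is bijective on vertices, reflects edges and does not change $\varepsilon$. So they generate the cofibrations of the trivial model structure. Their domains are finitely presentable, and in particular strictly small.

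Given a regular $\theta$, take $H\in\cl$ with $|H|\geq\theta$. Then $LH$ is the $\theta$-directed colimit of the objects $LH'$, where $H'\subseteq H$ and $|H'|<\theta$. By rigidity $\varphi H'=0$, so the morphism $A\to LH$ factors through none of them. Hence $A$ is not presentable and $\ck$ is not locally presentable. This model category is therefore not Quillen equivalent to a combinatorial one.
\end{exam}

\appendix
\section{Indecomposable ultrafilters}
An ultrafilter on a cardinal $\lambda$ is \emph{uniform} if all its members have cardinality $\lambda$. Every ultrafilter becomes uniform after restriction to a member of least cardinality, and this does not affect indecomposability. We use two published theorems.

The first is due to Donder \cite[Theorem 4.5]{Do} (see also \cite[Theorem 1.6]{Li}). Suppose that there is no inner model with a measurable cardinal, $\kappa<\lambda$ are infinite cardinals and $U$ is a uniform ultrafilter on $\lambda$. Then there are sets $S_\alpha\in U$, $\alpha<\kappa$, such that each point lies in only finitely many of them.

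The second is due to Prikry \cite{P} (see also the proof of \cite[Theorem 3.6]{U}). After Prikry forcing with a normal measure on $\lambda$, the cardinal $\lambda$ has cofinality $\omega$ and carries a uniform ultrafilter which is $\mu$-indecomposable for all regular $\mu$ with $\omega<\mu<\lambda$.

\begin{propo}\label{status}
\leavevmode
\begin{enumerate}
\item $(\mathrm I_\omega)$ holds.
\item If there is no inner model with a measurable cardinal, then $\Ik$ holds for every $\kappa$.
\item If $\kappa>\omega$ and there are infinitely many measurable cardinals above $\kappa$, then $\Ik$ fails.
\item The failure of $(\mathrm I_{\omega_1})$ is equiconsistent with the existence of a measurable cardinal.
\end{enumerate}
\end{propo}
\begin{proof}
(1) A uniform ultrafilter on an infinite cardinal $\lambda$ contains no bounded subset of $\lambda$. So it is not $\cf\lambda$-indecomposable.

(2) Let $U$ be uniform on $\lambda\geq\kappa$. We show that it is not $\kappa$-indecomposable. For $\lambda=\kappa$, use the identity function. For $\lambda>\kappa$, take Donder's sets and put $h(s)=\sup\{\alpha\mid s\in S_\alpha\}<\kappa$. Every member of $U$ meets every $S_\alpha$, so $h$ is unbounded on it.

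(3) The construction is well known (see \cite[Section 2]{JOR}). Take measurable cardinals $\kappa<\lambda_0<\lambda_1<\cdots$ with supremum $\lambda$, non-principal $\lambda_n$-complete ultrafilters $U_n$ on $\lambda_n$, and a non-principal ultrafilter $E$ on $\omega$. Then
\[
U=\{S\subseteq\lambda\mid\{n\mid S\cap\lambda_n\in U_n\}\in E\}
\]
is a uniform ultrafilter on $\lambda$. Let $\mu$ be uncountable and regular, and $h\colon\lambda\to\mu$. If $\mu>\lambda$, then $h$ is bounded. If $\mu<\lambda$, then $h$ is constant on a member of $U_n$ for all large $n$. The union of these sets lies in $U$, and $h$ takes only countably many values on it.

(4) One direction is (2). For the other, Prikry's ultrafilter is $\mu$-indecomposable for every uncountable regular $\mu$, the case $\mu>\lambda$ being trivial.
\end{proof}

\begin{rem}
The proof of (2) uses only $\mu=\kappa$. Hence, if there is no inner model with a measurable cardinal, Theorem~\ref{regular} needs smallness only for chains of length exactly $\kappa$.
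\end{rem}

\end{document}
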